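\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\trans}{^\top}
\newcommand{\dunion}{\mathbin{\dot\cup}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\mptn}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Het}{\operatorname{Het}}
\newcommand{\ns}{\mathfrak{S}}
\newcommand{\nw}{\mathfrak{W}}

\title{Rescaling space, nodal domain, and nodal count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Lin's bounds on the strong nodal domains, the nodal count, and the weak nodal domains of an eigenvector of a real symmetric matrix.  All of them follow from one inequality by counting dimensions and edges.  The inequality involves the space of eigenvectors obtained by rescaling the given one on each component of its support.  The proof uses no interlacing, Parter vertices, perturbation, or Schur complements, and it gives sharper bounds.
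\end{abstract}

\medskip

\noindent{\bf AMS subject classifications:} 05C50, 15A18, 15B57, 39A12.

\section{Introduction}

The sign changes of an eigenvector carry information about the position of its eigenvalue in the spectrum.  Lin \cite{Lin26} recently proved a family of bounds of this kind, which allow multiple eigenvalues, zero entries in the eigenvector, and arbitrary signs in the matrix.  How much linear algebra do these bounds require?  We show that the spectral theorem and dimension counting are enough.

For a finite simple graph $G = (V,E)$ on $n$ vertices, write $\mptn(G)$ for the set of real symmetric matrices $A$ indexed by $V$ such that, for $u\neq v$, we have $A_{u,v}\neq 0$ exactly when $\{u,v\}\in E$.  Throughout the paper we fix $A\in\mptn(G)$ and a real vector $\by\neq\bzero$ with $A\by = \lambda\by$.  We put $A_\lambda = A - \lambda I$ and let $n_+$, $n_-$, $n_0$ count its positive, negative, and zero eigenvalues.

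Let $z$ be the number of zero entries of $\by$, and let $G_*$ be the subgraph induced on the other $n - z$ vertices.  We write $c_*$ for its number of components and $\beta_* = |E(G_*)| - (n - z) + c_*$ for its cyclomatic number.  An edge $\{u,v\}$ of $G_*$ is \emph{homogeneous} if $y_uA_{u,v}y_v < 0$ and \emph{heterogeneous} if $y_uA_{u,v}y_v > 0$.  These edges form the sets $\Hom(A,\by)$ and $\Het(A,\by)$, and $|\Het(A,\by)|$ is the \emph{nodal count}.  The \emph{strong domains} are the vertex sets of the components of $(V(G_*),\Hom(A,\by))$, and $\ns(A,\by)$ is their number.

For matrices with nonpositive off-diagonal entries, Davies, Gladwell, Leydold, and Stadler \cite{DGLS01} proved that there are at most $n_- + n_0$ strong domains and, if $G$ is connected, at most $n_- + 1$ weak domains.  Versions for arbitrary signs are due to Mohammadian \cite{Mohammadian16} and to Ge and Liu \cite{GL23}.  Lower bounds go back to Fiedler \cite{Fiedler75} for trees and to Berkolaiko \cite{Berkolaiko08} for graphs with cycles, and zero entries are treated in \cite{XY12, DPT23, GL23}.  Short proofs of some of these lower bounds appear in \cite{MU24, BBG25}.

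Lin's bounds also involve the number $p$ of signed zeros (Definition~\ref{def:signed}).  By \cite[Theorem~4.7]{Lin26},
\begin{equation}
\label{eq:strong}
    n_- + \max\{c_*, n_0 + p\} - z - \beta_* \leq \ns(A,\by) \leq n_- + \min\{c_* - p, n_0\}
\end{equation}
and
\begin{equation}
\label{eq:count}
\begin{aligned}
    n_- + \max\{c_*, n_0 + p\} - c_* - z &\leq |\Het(A,\by)| \\
    &\leq n_- + \min\{c_* - p, n_0\} - c_* + \beta_*.
\end{aligned}
\end{equation}
Replacing $p$ by $0$ weakens these to \cite[Theorem~3.1 and Corollary~3.5]{Lin26}.  Lin also introduced a wider notion of weak domain (Definition~\ref{def:cover}) and showed in \cite[Theorem~5.13]{Lin26} that, for connected $G$, the resulting count still satisfies
\begin{equation}
\label{eq:weak}
    \nw(A,\by) \leq n_- + 1.
\end{equation}

The only earlier proof of \eqref{eq:strong}--\eqref{eq:weak} that we know is Lin's, and it has three stages.  The first compares $A_\lambda$ with a quotient matrix, using Sylvester's law of inertia and Cauchy interlacing.  The second deletes the signed zeros one at a time and follows the inertia, after showing that they are Parter vertices.  The third perturbs the diagonal, builds a larger quotient matrix, and applies a Schur complement and Weyl's inequality.

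Our proof never modifies the matrix, apart from changing its sign.  We attach one number $\kappa$ to $\by$ and use Courant's classical argument to show that
\[
    \ns(A,\by) \leq n_- + \kappa.
\]
After that it remains to count edges and to check three dimension bounds,
\[
    \kappa \leq n_0, \qquad \kappa \leq c_* - p, \qquad \kappa \leq \ns(A,\by) - \nw(A,\by) + 1.
\]
The first holds by definition, and the other two replace Lin's second and third stages.  In particular, the weak nodal domain theorem becomes a consequence of the strong one.

Section~\ref{sec:tools} defines $\kappa$ and proves the key inequality.  Section~\ref{sec:strong} turns it into two-sided bounds.  We prove \eqref{eq:strong} and \eqref{eq:count} in Section~\ref{sec:signed} and \eqref{eq:weak} in Section~\ref{sec:weak}, and Section~\ref{sec:conclusion} compares the two proofs.  The references are given for credit only, as no proof below relies on them.

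We need two more pieces of notation.  For $f\colon V\to\mathbb{R}$, the vector $f\by$ has entries $f(v)y_v$.  For $X\subseteq V$, the vector $\by_X\in\mathbb{R}^V$ agrees with $\by$ on $X$ and vanishes elsewhere.

\section{Rescaling space and the key inequality}
\label{sec:tools}

\begin{definition}
\label{def:K}
Let
\[
    \begin{aligned}
        D &= \{f\by : f \text{ is constant on each strong domain}\}, \\
        D_* &= \{f\by : f \text{ is constant on each component of } G_*\}.
    \end{aligned}
\]
The \emph{rescaling space} of $\by$ is $K = D_*\cap\ker(A_\lambda)$, and $\kappa = \dim K$.
\end{definition}

Thus $K\subseteq D_*\subseteq D$, with $\dim D_* = c_*$ and $\dim D = \ns(A,\by)$.  Note that $K$ stays the same when $(A,\lambda)$ is replaced by $(-A,-\lambda)$.

\begin{lemma}
\label{lem:key}
We have $\ns(A,\by) \leq n_- + \kappa$ and $\ns(-A,\by) \leq n_+ + \kappa$.
\end{lemma}
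\begin{proof}
The numbers $w_{u,v} = y_u(A_\lambda)_{u,v}y_v$ form a symmetric matrix whose row sums vanish, because $A_\lambda\by = \bzero$.  So for every $f$, expanding the square gives $\sum_{u,v} w_{u,v}(f(u) - f(v))^2 = -2\sum_{u,v} w_{u,v}f(u)f(v)$, that is,
\begin{equation}
\label{eq:form}
    (f\by)\trans A_\lambda (f\by) = -\sum_{\{u,v\}\in E(G_*)} w_{u,v}\bigl(f(u) - f(v)\bigr)^2.
\end{equation}

Let $L$ consist of the vectors in $D$ that are orthogonal to all eigenvectors of $A_\lambda$ with negative eigenvalues.  Then $\dim L \geq \ns(A,\by) - n_-$.  Take $f\by\in L$.  By the spectral theorem, the left side of \eqref{eq:form} is nonnegative, and it is zero only if $f\by\in\ker(A_\lambda)$.  Since $f(u) = f(v)$ on the homogeneous edges, the right side is nonpositive, and it is zero only if $f(u) = f(v)$ on the heterogeneous edges as well.  Both sides are therefore zero, and $f\by\in\ker(A_\lambda)\cap D_*$.  Hence $L\subseteq K$, which proves the first inequality.  The second is the first for $(-A,-\lambda)$.
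\end{proof}

\begin{remark}
The method in this proof is classical.  Identity~\eqref{eq:form} is standard in the subject \cite{Fiedler75, DR99, DGLS01}, and its equality case is used in \cite{DGLS01} for weak domains.  We apply the same reasoning to strong domains and keep the dimension of the equality case as a parameter.  Two instances with $\kappa = 1$ are known: eigenvectors of minimal support \cite{vdH95, GL23}, and nonvanishing eigenvectors on connected graphs \cite{BD14, Mohammadian16}.
\end{remark}

\section{Strong nodal domain and nodal count}
\label{sec:strong}

The upper and lower bounds for both quantities fit in a single chain.  The idea of counting edges for $A$ and $-A$ together is taken from \cite{GL23, MU24, Lin26}.

\begin{theorem}
\label{thm:chain}
For every graph $G$, every $A\in\mptn(G)$, and every eigenvector $\by$ of $A$,
\begin{equation}
\label{eq:chain}
\begin{aligned}
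    n_- + n_0 - \kappa - z \leq |\Het(A,\by)| &\leq \ns(A,\by) - c_* + \beta_* \\
    &\leq n_- + \kappa - c_* + \beta_*.
\end{aligned}
\end{equation}
\end{theorem}
\begin{proof}
A graph with $n - z$ vertices and $q$ components has at least $n - z - q$ edges.  Since $\Het(A,\by) = \Hom(-A,\by)$, this fact and Lemma~\ref{lem:key} give
\[
    |\Het(A,\by)| \geq n - z - \ns(-A,\by) \geq n - z - n_+ - \kappa = n_- + n_0 - \kappa - z.
\]
Likewise $|\Hom(A,\by)| \geq n - z - \ns(A,\by)$.  Subtracting this from $|E(G_*)| = n - z - c_* + \beta_*$ gives the second inequality.  The third is Lemma~\ref{lem:key}.
\end{proof}

By definition $\kappa\leq\min\{c_*,n_0\}$, so \eqref{eq:chain} already contains \cite[Theorem~3.1 and Corollary~3.5]{Lin26}.

\section{Signed zero}
\label{sec:signed}

The following notions are from \cite[Definitions~4.3 and~4.4]{Lin26}, where ``$v$ is signed toward $X$'' is written ``$s(v,X)$ is nonzero.''

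\begin{definition}
\label{def:signed}
For $X\subseteq V$ and $v\notin X$, put $\sigma(v,X) = \sum_{u\in X} A_{v,u}y_u$.  We say that $v$ is \emph{signed toward} $X$ if this sum has a nonzero term and all its nonzero terms have the same sign.  In that case $\sigma(v,X)\neq 0$.  A \emph{signed zero} is a vertex $v$ with $y_v = 0$ that is signed toward the vertex set of some component of $G - v$.  The number of signed zeros is $p$.
\end{definition}

Restricting $\by$ to such a component is also the first step of \cite[Proposition~4.5]{Lin26}.  Here the restricted vector is used to bound a rank, which handles all signed zeros at once.

\begin{lemma}
\label{lem:signed}
We have $\kappa \leq c_* - p$.
\end{lemma}
\begin{proof}
Let $v$ be a signed zero, signed toward the component $X$ of $G - v$.  As $y_v = 0$, each component of $G_*$ lies in $X$ or is disjoint from $X$, so $\by_X\in D_*$.  The vector $A_\lambda\by_X$ agrees with $A_\lambda\by = \bzero$ on $X$, because edges leave $X$ only toward $v$ and $y_v = 0$.  It also vanishes outside $X\cup\{v\}$, and its entry at $v$ is $\sigma(v,X)\neq 0$.  Hence $A_\lambda D_*$ contains the standard basis vector at each signed zero.  The restriction of $A_\lambda$ to $D_*$ has kernel $K$, so $p \leq \dim A_\lambda D_* = c_* - \kappa$.
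\end{proof}

\begin{theorem}[Lin {\cite[Theorem~4.7]{Lin26}}]
\label{thm:lin}
Inequalities \eqref{eq:strong} and \eqref{eq:count} hold for every graph $G$, every $A\in\mptn(G)$, and every eigenvector $\by$ of $A$.
\end{theorem}
\begin{proof}
Let $m = \min\{c_* - p, n_0\}$, so that $n_0 - m = \max\{c_*, n_0 + p\} - c_*$.  Lemma~\ref{lem:signed} and $K\subseteq\ker(A_\lambda)$ give $\kappa\leq m$.  So \eqref{eq:chain} remains true with $m$ in place of $\kappa$.  The resulting bounds on its second term are \eqref{eq:count}.  Those on its third term, after adding $c_* - \beta_*$, are \eqref{eq:strong}.
\end{proof}

Theorem~\ref{thm:chain} can improve all four of these bounds at the same time.

\begin{example}
\label{ex:c4}
Let $G$ be the $4$-cycle with its vertices in cyclic order, let $-A$ be its adjacency matrix, and let $\by = (1,0,-1,0)\trans$, so $\lambda = 0$.  The eigenvalues of $A$ are $-2,0,0,2$.  Thus $n_- = 1$, $n_0 = z = c_* = 2$, and $\beta_* = p = 0$, and Theorem~\ref{thm:lin} gives
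\[
    1\leq\ns(A,\by)\leq 3 \quad\text{and}\quad -1\leq|\Het(A,\by)|\leq 1.
\]
The vector $(a,0,b,0)\trans$ lies in $\ker(A)$ exactly when $a + b = 0$, so $\kappa = 1$.  Now \eqref{eq:chain} reads $0\leq|\Het(A,\by)|\leq\ns(A,\by) - 2\leq 0$, which determines both numbers.
\end{example}

\section{Discrete weak nodal domain theorem}
\label{sec:weak}

We first recall Lin's weak domains \cite[Definitions~5.7 and~5.9]{Lin26}.  The \emph{zero domains} are the vertex sets of the components of $G - V(G_*)$.  Let $H$ be the graph whose vertices are the strong domains and the zero domains, two of them being adjacent when an edge of $G$ joins them.  This is the graph $G_{A,\by}$ of \cite{Lin26}.  The neighborhood $N_H(Z)$ of a zero domain $Z$ consists of strong domains.  A partition of $N_H(Z)$ into two parts is \emph{signed} if some $v\in Z$ is signed toward the union of the domains in one of the parts.

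\begin{definition}
\label{def:cover}
A \emph{weak cover} is a collection $\mathcal{C}$ of nonempty subgraphs of $H$, called its members, with the following properties.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Every member is connected and has no edge between two strong domains.
\item\label{it:strong} Every strong domain lies in exactly one member.
\item\label{it:zero} Every zero domain $Z$ lies in at most two members.  If it lies only in $C$, then $N_C(Z) = N_H(Z)$.  If it lies in two members $C_1$ and $C_2$, then $N_{C_1}(Z)\dunion N_{C_2}(Z)$ is a signed partition of $N_H(Z)$.
\item A member that contains a strong domain and a zero domain adjacent in $H$ also contains the edge between them.
\item\label{it:conn} The \emph{covered} domains, those lying in some member, induce a connected subgraph of $H$.
\end{enumerate}
The \emph{weak domain} $W(C)\subseteq V$ of a member $C$ is the union of the domains in $C$.  The largest number of weak domains arising from one weak cover is $\nw(A,\by)$.
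\end{definition}

The next lemma compares the weak and strong counts without reference to the inertia.  In its proof, coefficients are passed from one domain to the next as in the unique continuation arguments of \cite{DGLS01, GL23}, and \eqref{eq:flux} is \cite[Remark~5.8]{Lin26}.

\begin{lemma}
\label{lem:weak}
If $G$ is connected, then $\nw(A,\by) + \kappa - 1 \leq \ns(A,\by)$.
\end{lemma}
\begin{proof}
Let $\mathcal{C}$ be a weak cover.  Suppose a zero domain $Z$ lies in two members $C_1$ and $C_2$.  Let $X_i$ be the union of the domains in $N_{C_i}(Z)$, and choose $v\in Z$ signed toward $X_1$ or $X_2$.  All neighbors of $v$ lie in $Z\dunion X_1\dunion X_2$, so row $v$ of $A_\lambda\by = \bzero$ gives
\begin{equation}
\label{eq:flux}
    \sigma(v,X_1) = -\sigma(v,X_2) \neq 0.
\end{equation}
In particular, $Z$ has a neighbor in each $C_i$.  A zero domain that lies in only one member also has a neighbor there, since $G$ is connected and $\by\neq\bzero$.  So every member contains a strong domain.  By \ref{it:strong}, the vectors $\by_{W(C)}$ then have nonempty disjoint supports, and they span a subspace $U\subseteq D$ of dimension $|\mathcal{C}|$.

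Let $\bx = \sum_C a_C\,\by_{W(C)}$ belong to $U\cap K$.  Give every domain in $C$ the label $a_C$.  The labels are well defined: for $Z$ and $v$ as above, row $v$ of $A_\lambda\bx = \bzero$ reads $a_{C_1}\sigma(v,X_1) + a_{C_2}\sigma(v,X_2) = 0$, so $a_{C_1} = a_{C_2}$ by \eqref{eq:flux}.  Adjacent covered domains have equal labels.  Indeed, if both are strong, they lie in one component of $G_*$, on which $x_u/y_u$ is constant because $\bx\in D_*$.  If one is a zero domain, they share a member by \ref{it:zero}.  By \ref{it:conn} all labels are equal, so $\bx$ is a multiple of $\by$.

Thus $\dim(U\cap K)\leq 1$, and
\[
    |\mathcal{C}| + \kappa - 1 \leq \dim(U + K) \leq \dim D = \ns(A,\by). \qedhere
\]
\end{proof}

\begin{theorem}[Lin {\cite[Theorem~5.13]{Lin26}}]
\label{thm:weak}
For every connected graph $G$, every $A\in\mptn(G)$, and every eigenvector $\by$ of $A$, we have $\nw(A,\by)\leq n_- + 1$.
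\end{theorem}
\begin{proof}
Lemmas~\ref{lem:weak} and~\ref{lem:key} give $\nw(A,\by) \leq \ns(A,\by) - \kappa + 1 \leq n_- + 1$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Both proofs start from the space $D$, since Lin's first quotient matrix represents the quadratic form of $A_\lambda$ on $D$.  For the bounds without $p$, the saving is therefore modest: Lemma~\ref{lem:key} takes the place of the law of inertia, interlacing, and the nullity of a weighted Laplacian, and one chain gives all four bounds.

The larger saving concerns the zeros of $\by$.  The quadratic form on $D$ does not depend on the rows of $A_\lambda$ at those vertices, and in \cite{Lin26} they are brought back by two further constructions.  The space $K$ takes them into account from the start.  As a result, the Parter vertices, the inertia formulas for vertex deletion, and the induction are replaced by one use of the rank--nullity theorem.  The diagonal perturbation, the second quotient matrix, the incidence matrices, the Schur complement, and Weyl's inequality are replaced by the formula for $\dim(U + K)$.

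Finally, $\ns(A,\by) - \kappa$ is a lower bound for $n_-$ that can be computed by Gaussian elimination.  By Lemmas~\ref{lem:signed} and~\ref{lem:weak}, it is at least $\ns(A,\by) - c_* + p$ and, for connected $G$, at least $\nw(A,\by) - 1$.  However, $\kappa$ depends on the values of the entries of $A$ and $\by$.  When only their signs are known, signed zeros and weak covers can be viewed as two ways of bounding $\kappa$ from above.

\begin{thebibliography}{99}

\bibitem{Berkolaiko08}
G.~Berkolaiko.
A lower bound for nodal count on discrete and metric graphs.
\emph{Comm. Math. Phys.}, 278:803--819, 2008.

\bibitem{BBG25}
G.~Berkolaiko, J.~C. Bronski, and M.~Goresky.
Cycle intersection form and oscillation of graph eigenfunctions.
arXiv:2507.22200, 2025.

\bibitem{BD14}
J.~C. Bronski and L.~DeVille.
Spectral theory for dynamics on graphs containing attractive and repulsive interactions.
\emph{SIAM J. Appl. Math.}, 74:83--105, 2014.

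\bibitem{DGLS01}
E.~B. Davies, G.~M.~L. Gladwell, J.~Leydold, and P.~F. Stadler.
Discrete nodal domain theorems.
\emph{Linear Algebra Appl.}, 336:51--60, 2001.

\bibitem{DPT23}
P.~Deidda, M.~Putti, and F.~Tudisco.
Nodal domain count for the generalized graph $p$-Laplacian.
\emph{Appl. Comput. Harmon. Anal.}, 64:1--32, 2023.

\bibitem{DR99}
A.~M. Duval and V.~Reiner.
Perron--Frobenius type results and discrete versions of nodal domain theorems.
\emph{Linear Algebra Appl.}, 294:259--268, 1999.

\bibitem{Fiedler75}
M.~Fiedler.
Eigenvectors of acyclic matrices.
\emph{Czechoslovak Math. J.}, 25:607--618, 1975.

\bibitem{GL23}
C.~Ge and S.~Liu.
Symmetric matrices, signed graphs, and nodal domain theorems.
\emph{Calc. Var. Partial Differential Equations}, 62:Article 137, 2023.

\bibitem{vdH95}
H.~van der Holst.
A short proof of the planarity characterization of Colin de Verdi\`ere.
\emph{J. Combin. Theory Ser. B}, 65:269--272, 1995.

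\bibitem{Lin26}
J.~C.-H. Lin.
Congruent quotient matrix, nodal domain, and nodal count.
arXiv:2611.00789, 2026.

\bibitem{MU24}
T.~McKenzie and J.~Urschel.
Nodal decompositions of a symmetric matrix.
\emph{Int. Math. Res. Not.}, 2024(7):6224--6258, 2024.

\bibitem{Mohammadian16}
A.~Mohammadian.
Graphs and their real eigenvectors.
\emph{Linear Multilinear Algebra}, 64:136--142, 2016.

\bibitem{XY12}
H.~Xu and S.-T. Yau.
Nodal domain and eigenvalue multiplicity of graphs.
\emph{J. Comb.}, 3:609--622, 2012.

\end{thebibliography}

\end{document}
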